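\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\na}{\nabla}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\title[Martio's conjecture for Reifenberg flat branch sets]
{On Martio's conjecture for Reifenberg flat branch sets and the local extremality of the winding map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Martio's conjecture asserts that in dimension $n\geq 3$ a nonconstant quasiregular mapping with inner dilatation $K_I<2$ has no branch points. It is known when the branch set contains a rectifiable curve, but that argument does not apply to snowflakes, however mild. We prove the local form of the conjecture in every dimension $n\geq3$. Theorem \ref{T1} establishes the conjecture, and its strong form for higher local index, whenever the branch set contains an $(n-2)$-dimensional Reifenberg flat set with small constant. Theorem \ref{T2} shows that the winding map is a strict local minimizer of $K_I$, and that $K_I$ increases at least linearly with the deviation of the branch set and of its image from a plane. The linear rate is optimal. The conjecture for arbitrary branch sets is not proved here.
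\end{abstract}

By Liouville's theorem a nonconstant conformal mapping of a domain $\Omega\subset\R^n$, $n\geq3$, is a M\"obius transformation, so it cannot branch. It is an old problem to find how much distortion branching requires. A continuous mapping $f\in W^{1,n}_{loc}(\Omega:\R^n)$ is \emph{quasiregular} if $\|\na f\|^n\leq K\det\na f$ a.e.\ for some $K$. Its \emph{inner dilatation} $K_I(f)$ is the least $K\geq1$ such that
$$
\det \na f\leq K\, l(\na f)^n\ \text{ a.e.},\qquad l(A):=\min_{|e|=1}|Ae|.
$$
If $f$ is nonconstant it has a local index $i(x,f)\geq1$. The \emph{branch set} $B_f=\{i(\cdot,f)\geq2\}$ is the set where $f$ is not a local homeomorphism.

Throughout $d=n-2$, points are written $x=(z,t)\in\mathbb{C}\times\R^d$, and $\A=\{z=0\}$. The basic example is the winding map
$$
w_m(he^{i\theta},t)=(he^{im\theta},t),\qquad m\geq 2,
$$
which has index $m$ on $\A$ and $K_I(w_m)=m$. The following conjecture dates from 1971, see Remark 4.7 of \cite{mrv}. For the strong form see \cite{teng}.

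\medskip\noindent\textbf{Martio's conjecture.} \emph{Let $n\geq3$ and let $f$ be a nonconstant quasiregular mapping with $B_f\neq\emptyset$. Then $K_I(f)\geq2$. More strongly, $K_I(f)\geq\min_{B_f}i(\cdot,f)$.}\medskip

Martio, Rickman and V\"ais\"al\"a \cite{mrv} and Gol'dshtein \cite{gold} proved that branching forces $K_I(f)\geq1+c(n)$. Rajala \cite{raj} obtained an explicit, very small, $c(n)$. The constant $2$ was established by Martio \cite{mar} when $B_f$ contains a rectifiable curve, by Kauranen, Luisto and Tengvall \cite{klt} for mappings of bounded length distortion, and by Tengvall \cite{teng} under an integrability condition on $1/\det\na f$.

The main tool in the subject is the estimate $|f(x)-f(a)|\leq C|x-a|^{\alpha}$ at a branch point $a$, where $\alpha=(2/K_I)^{1/(n-1)}$. For $\alpha>1$ this is absurd along a rectifiable curve. It is perfectly possible along a snowflake, and snowflakes do occur as branch sets, see \cite{hei}. So this estimate does not exclude that slightly crumpling the axis of $w_2$ on every scale brings $K_I$ below $2$. We show that this cannot happen.

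A set $F$ is \emph{$\ep$-flat at $(a,r)$}, where $a\in F$ and $r>0$, if there is a $d$-plane $L$ through $a$ such that
$$
\dist(x,L)\leq\ep r\ \text{ on }F\cap B_r(a),\qquad \dist(x,F)\leq \ep r\ \text{ on }L\cap B_r(a).
$$
It is \emph{$\ep$-flat near $a_0\in F$} if for some $r_0>0$ this holds for all $a\in F\cap B_{r_0}(a_0)$ and $r<r_0$. This is Reifenberg's condition \cite{reif}. For every $\ep>0$ such a set can have dimension larger than $n-2$ and contain no rectifiable curve. For $n=3$ a von Koch curve with small angle is an example.

\begin{theorem}\label{T1}
For $n\geq3$ and $K\geq1$ there exists $\ep=\ep(n,K)>0$ with the following property. Let $f:\Omega\to\R^n$ be a nonconstant quasiregular mapping with $K_I(f)\leq K$, and let $F\subset\Omega$ be relatively closed and $\ep$-flat near one of its points. Then
$$
K_I(f)\geq\min_{a\in F}i(a,f).
$$
In particular, if the branch set of a nonconstant quasiregular mapping $f$ contains such a set $F$ with $\ep=\ep(n,2)$, then $K_I(f)\geq2$.
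\end{theorem}

No assumption is made on $f(F)$. Compactness alone would give $K_I(f)\geq2-o(1)$ as $\ep\to0$. The content of the theorem is the exact constant for a fixed $\ep$.

Theorem \ref{T1} follows from a stability estimate. Call $(f,F)$ an \emph{$m$-pair} if $f:\R^n\to\R^n$ is a proper quasiregular mapping of degree $m$, and $F$ is a nonempty closed set on which $i(\cdot,f)=m$. For $E\subset\R^n$ let
$$
\beta(E):=\sup_{a\in E,\ r>0}\ \inf_{L\ni a}\ \sup_{x\in E\cap B_r(a)}\frac{\dist(x,L)}{r},
$$
the infimum being over $d$-planes.

\begin{theorem}\label{T2}
For $n\geq3$ and $m\geq2$ there exist $\ep,c>0$ with the following property. If $(f,F)$ is an $m$-pair and $F$ is $\ep$-flat at every $(a,r)$, then
\begin{equation}\label{main}
K_I(f)\geq m+c\left(\beta(F)+\beta(f(F))\right).
\end{equation}
Moreover $K_I(f)=m$ only if $f=T\circ w_m\circ S$ for similarities $S,T$.
\end{theorem}

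\begin{corollary}\label{C1}
There exists $K_0(n,m)>1$ such that for all quasiconformal homeomorphisms $g_1,g_2$ of $\R^n$ with $K_I(g_1)\leq K_0$ we have $K_I(g_2\circ w_m\circ g_1)\geq m$. Equality holds only if $g_2\circ w_m\circ g_1=T\circ w_m\circ S$ for similarities $S,T$.
\end{corollary}

\subsection*{On sharpness}
The winding maps show that the constants $2$ and $m$ are optimal. In Section \ref{sharp} we show that the linear rate in (\ref{main}) is optimal too. Our $\ep$ is obtained by contradiction and is not explicit. We do not know how to remove the flatness hypothesis, so we fall short of the full conjecture.

\subsection*{Connections with other rigidity estimates}
Estimate (\ref{main}) is an analogue, for a branched model, of the stability theorems of Reshetnyak \cite{resh2} for M\"obius transformations and of Friesecke, James and M\"uller \cite{fjm} for rotations. One difference is that a bound on $K_I$ gives only one-sided information on the linearization.

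We compare two mappings by composing one with the local inverses of the other away from the branch set, as Lorent \cite{lor} does for mappings with the same metric tensor. Linearizing about a cylindrical singularity, and normalizing by a supremum over all scales, are methods we take from Simon \cite{sim1,sim2}. Lemma \ref{L2} is Martio's capacity inequality \cite{mar} with its remainder retained. Guerra and Prywes \cite{gp} have related Martio's conjecture to the capacity of linked curves and proved local minimality of the Hopf link for that problem.

\section{Proof sketch}

From now on $w=w_m$, $\HH=\{y=(h,t):h>0\}\subset\R^{d+1}$ and $P(z,t)=(|z|,t)$. We call the half-spaces $\{\theta=\text{const}\}$ \emph{pages} and identify each of them with $\HH$ by $P$.

\subsection{Sketch of Theorem \ref{T2}}
We first show that an $m$-pair with $F=\A$ and $K_I\leq m$ is a winding map. So a very flat pair that violates (\ref{main}) is close to a winding map at every point of $F$ and on every scale.

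Away from the axis we can then form $G=f^{-1}\circ w$. As $w$ is an isometry on each page, the derivative of $G$ along the pages has norm at most $(K_I(f)\det\na G/m)^{1/n}$. Let $\de$ be the largest deviation of $P\circ G$ from $P$ over all locations and scales, and write $P\circ G=P+\de v$. To first order the mean $u=(u_0,u')$ of $v$ over the pages satisfies
\begin{equation}\label{lin}
n\,e(u)\leq\left(\dv u+\frac{u_0}{h}\right)I\quad\text{in }\HH,
\end{equation}
where $e(u)$ is the symmetric gradient. The angular component of $G$, for which we have no estimate of order $\de$, has dropped out.

Bending $F$ or $f(F)$ changes the boundary values of $v$ by terms with mean zero in $\theta$, so $u_0$ vanishes on $\partial \HH$. A Liouville theorem then forces equality in (\ref{lin}). Equality implies that $v$ is a conformal vector field on each page separately, and from this we find that $v$ can be removed by similarities. This contradicts the definition of $\de$.

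\subsection{Sketch of Theorem \ref{T1}}
We blow up at a point of $F$ where the index is least, and apply Theorem \ref{T2} to the limit.

\section{Mappings that branch along a plane}

We use the following standard facts, see \cite{resh1,rick}, and \cite{geh} for (Q4).
\begin{itemize}
\item[(Q1)] A nonconstant quasiregular mapping is open and discrete. It satisfies the area formula, $\det\na f>0$ a.e., and $\|\na f\|^n\leq K_I(f)^{n-1}\det\na f$ a.e. Its topological degree counts preimages with their indices.
\item[(Q2)] A locally bounded family of quasiregular mappings with $K_I\leq K$ is locally uniformly H\"older continuous, with exponent depending on $n,K$. Locally uniform limits are quasiregular, and $K_I$ is lower semicontinuous.
\item[(Q3)] Isolated singularities of bounded quasiregular mappings are removable.
\item[(Q4)] Let $\phi\in W^{1,n}_{loc}(\R^n)$ be continuous, equal to $0$ on a connected set containing $0$ and $y$, and equal to $1$ on an unbounded connected set containing $x$. Then $\int|\na\phi|^n$ is bounded below by a positive decreasing function of $|x|/|y|$.
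\end{itemize}

For an $m$-pair $(f,F)$ and $a\in F$ we have $f^{-1}(f(a))=\{a\}$. Let
$$
U(a,r):=f^{-1}\left(B_r(f(a))\right).
$$
Each component of this set is mapped onto $B_r(f(a))$ and hence contains $a$. So $U(a,r)$ is connected.

\begin{lemma}\label{L1}
\emph{(a)} There is a nondecreasing function $\eta$, depending on $n,m$, such that for every $m$-pair with $K_I(f)\leq m+2$, every $a\in F$ and all $x,y\neq a$,
$$
|f(x)-f(a)|\leq\eta\left(\frac{|x-a|}{|y-a|}\right)|f(y)-f(a)|.
$$
\emph{(b)} Let $f_k$ be quasiregular mappings with bounded dilatations, on domains that exhaust $\R^n$. Suppose that $i(0,f_k)=m$, that $f_k$ takes every value at most $m$ times counted with index, and that $f_k\to f$ locally uniformly with $f$ nonconstant. Then $f$ is proper of degree $m$. If $a_k\to a$ and $i(a_k,f_k)=m$, then $i(a,f)=m$. For each $R$ we have $\{|f_k|<R\}\subset\{|f|<R+1\}$ for large $k$.
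\end{lemma}

\noindent\emph{Proof of Lemma \ref{L1}.} (a) Assume $a=f(a)=0$ and $|f(y)|<r<R<|f(x)|$. The set $\{|f|<r\}$ is connected, and by openness every component of $\{|f|>R\}$ is unbounded. Let $\phi$ be $\log(|f|/r)/\log(R/r)$ truncated to $[0,1]$. By (Q1), $\int|\na\phi|^n\leq C(\log(R/r))^{1-n}$. So (Q4) bounds $R/r$ in terms of $|x|/|y|$.

(b) The degree is stable under uniform convergence. Hence $f$ takes every value at most $m$ times counted with index, and $i(a,f)\geq m$ for $a$ as in the statement. In particular $i(0,f)=m$, so the values near $f(0)$ are omitted near infinity. By (Q3), $f$ extends to an open mapping of the sphere. This extension is onto, so it fixes $\infty$, and $f$ is proper of degree $m$. For large $k$ the degree of $f_k$ on $\{|f|<R+1\}$ over $B_R(0)$ is $m$, which accounts for all preimages. $\Box$

\begin{lemma}\label{L2}
Let $(f,F)$ be an $m$-pair with $K_I(f)\leq m$. For $a\in F$ the limits
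$$
\lambda(a)=\lim_{x\to a}\frac{|f(x)-f(a)|}{|x-a|}\in[0,\infty),\qquad
\lambda_\infty=\lim_{x\to\infty}\frac{|f(x)|}{|x|}\in(0,\infty]
$$
exist, and $\lambda(a)\leq\lambda_\infty$. If equality holds, then $|f(x)-f(a)|=\lambda(a)|x-a|$ for all $x$. The restriction of $f$ to $F$ is locally Lipschitz, and
\begin{equation}\label{twopt}
\lambda(a)\lambda(b)|a-b|^2\leq|f(a)-f(b)|^2\quad\text{for }a,b\in F.
\end{equation}
\end{lemma}

\noindent\emph{Proof of Lemma \ref{L2}.} Assume $a=f(a)=0$. Define
$$
\varrho=\log|x|,\quad \tau=\log|f|,\quad \xi=|f|(\na f)^{-T}\na\varrho,\quad
\nu=|f|(\na f)^{-T}\na\tau=\frac{f}{|f|},
$$
and let $d\mu=\left(m|S^{n-1}|\right)^{-1}|f|^{-n}\det\na f\,dx$. By the area formula $\tau$ pushes $\mu$ forward to Lebesgue measure on $\R$.

Fix $s_1<s_2$ and let $\mathcal{R}=\{s_1<\varrho<s_2\}$. Since $|\xi|\leq|f|/(|x|\,l(\na f))$ and $K_I(f)\leq m$,
\begin{equation}\label{e1}
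\int_{\mathcal{R}}|\xi|^n d\mu\leq s_2-s_1.
\end{equation}
The field $V=\operatorname{adj}(\na f)f/|f|^n$ belongs to $L^{n/(n-1)}_{loc}(\R^n\setminus\{0\})$ and is divergence free there, by Piola's identity. Let $\Phi$ be truncation to $[s_1,s_2]$. Testing $V$ with $\Phi(\varrho)-\Phi(\tau)$, which has compact support in $\R^n\setminus\{0\}$, we get
\begin{equation}\label{e2}
\int_{\mathcal{R}}\xi\cdot\nu\, d\mu=\mu(\{s_1<\tau<s_2\})=s_2-s_1.
\end{equation}
Let $\Theta(s)=\int(1_{\{\varrho<s\}}-1_{\{\tau<s\}})\,d\mu$, so that $\Theta(s_2)-\Theta(s_1)=\mu(\mathcal{R})-(s_2-s_1)$. We have $|\xi|^n-n\,\xi\cdot\nu+n-1\geq c|\xi-\nu|^n$. So by (Q1), (\ref{e1}) and (\ref{e2}),
\begin{equation}\label{mono}
\int_{\mathcal{R}}|\na(\tau-\varrho)|^n dx\leq C\int_{\mathcal{R}}|\xi-\nu|^n d\mu\leq C\left(\Theta(s_2)-\Theta(s_1)\right).
\end{equation}
In particular $\Theta$ is nondecreasing.

Let $\tau_-(s)$ and $\tau_+(s)$ be the minimum and maximum of $\tau$ on $\{\varrho=s\}$. The sets $U(0,r)$ are connected and $f$ is open, so $\{\tau<\tau_-(s)\}\subset\{\varrho<s\}\subset\{\tau<\tau_+(s)\}$. Thus $\tau_\pm$ are nondecreasing and, using Lemma \ref{L1}(a),
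\begin{equation}\label{sand}
\tau_-(s)\leq s+\Theta(s)\leq\tau_+(s)\leq\tau_-(s)+C.
\end{equation}
Morrey's inequality on spheres and (\ref{mono}) give
$$
\int_{s_1}^{s_2}(\tau_+-\tau_-)^n ds\leq C\left(\Theta(s_2)-\Theta(s_1)\right).
$$
Suppose $\Theta(-\infty)$ is finite. As $s\to-\infty$ we can then find $s'<s<s''$ such that $s''-s'\to0$ and $\tau_+-\tau_-$ tends to zero at $s'$ and $s''$. By monotonicity and (\ref{sand}), $\tau_\pm(s)-s\to\Theta(-\infty)$. If $\Theta(-\infty)=-\infty$ the same follows directly from (\ref{sand}). The argument at $+\infty$ is identical. So
$$
\lambda(a)=e^{\Theta(-\infty)}\leq e^{\Theta(+\infty)}=\lambda_\infty.
$$
In case of equality $\tau-\varrho$ is constant by (\ref{mono}).

By (\ref{sand}), $|f(x)-f(a)|\leq C|x-a|\max_{|y-a|=1}|f(y)-f(a)|$ for $|x-a|\leq1$, which gives the Lipschitz bound.

Finally let $b\in F\setminus\{a\}$ and $\iota_b(x)=(x-b)/|x-b|^2$. The mapping $\iota_{f(b)}\circ f\circ\iota_b^{-1}$ extends over the origin and forms an $m$-pair with $\{\iota_b(a)\}$, with the same dilatation. For this pair the two limits are $\lambda(a)|a-b|^2/|f(a)-f(b)|^2$ and $1/\lambda(b)$. This proves (\ref{twopt}). $\Box$

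\begin{proposition}\label{P1}
If $(f,\A)$ is an $m$-pair and $K_I(f)\leq m$, then $f=T\circ w$ for an orientation preserving similarity $T$.
\end{proposition}

\noindent\emph{Proof of Proposition \ref{P1}.} Identify a line in $\A$ isometrically with $\R$, and let $\phi:\R\to\R$ be the arclength function of $f$ along it. Then $\phi$ is locally Lipschitz, strictly increasing and onto, and $\phi'=\lambda$ a.e. By (\ref{twopt}),
$$
\frac{\phi'(s)\phi'(s')}{(\phi(s')-\phi(s))^2}\leq\frac{1}{(s'-s)^2}\quad\text{for a.e. }s,s'.
$$
For $s<q$, integration over $s'>q$ gives $\phi'(s)/(\phi(q)-\phi(s))\leq1/(q-s)$. So the slope $(\phi(q)-\phi(s))/(q-s)$ is nondecreasing in $s$, which means that $\phi$ is convex. The same applies to $-\phi(-s)$, so $\phi$ is affine.

Now (\ref{twopt}) shows that chords of the image of the line are as long as the corresponding arcs. Hence $f$ is a similarity on the line, and $\lambda$ is constant there. As the line was arbitrary, $f$ is a similarity on $\A$. After composing with a similarity we may assume that $f$ is the identity on $\A$.

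Then $\lambda(a)=\lambda_\infty=1$. By Lemma \ref{L2}, $|f(x)-a|=|x-a|$ for all $x\in\R^n$ and $a\in\A$. That is, $P\circ f=P$, and $f(he^{i\theta},t)=(he^{i\vartheta},t)$ with $\vartheta=\vartheta(y,\theta)$. In orthonormal cylindrical frames
$$
\na f=\begin{pmatrix} I&0\\ h\na_y\vartheta&\partial_\theta\vartheta\end{pmatrix}.
$$
Thus $l(\na f)\leq1$, with strict inequality where $\na_y\vartheta\neq0$, and
$$
\partial_\theta\vartheta=\det\na f\leq m\,l(\na f)^n\leq m.
$$
Since $f$ has degree $m$, the mean of $\det\na f$ over each ball $B_R(0)$ is $m$. So $\partial_\theta\vartheta=m$ and $\na_y\vartheta=0$ a.e. $\Box$

\section{Preliminary lemmas for Theorem \ref{T2}}

\subsection{The linear problem}
For a vector field $u=(u_0,u')$ on $\HH$ let $e^\circ(u)$ be the trace free part of $e(u)$. The operator $e^\circ$ has injective symbol, so its null solutions are smooth. In two dimensions they solve the Cauchy--Riemann equations. In higher dimensions they are polynomials of degree at most two.

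Let $Q(t,r)=(r,2r)\times B_r(t)\subset\HH$. We call an $\R^{d+1}$-valued Radon measure $u$ on $\HH$ \emph{admissible with trace} $u^*:\R^d\to\R^{d+1}$ if for some $C$ and all $t,r$,
\begin{equation}\label{adm}
\sup_{|s-t|<r}|u^*(s)-u^*(t)|+\frac{|u-u^*(t)dy|\,(Q(t,r))}{r^{d+1}}\leq Cr^{\frac78}(1+|t|+r)^{\frac14}.
\end{equation}
These measures form a vector space that contains the affine fields.

\begin{lemma}\label{L3}
Let $u$ be admissible with $e^\circ(u)=0$. Suppose that either the first component or the last $d$ components of $u^*$ vanish. Then $u$ is affine and $u(0,t)=u^*(t)$. If $u^*=0$ then $u=0$.
\end{lemma}

\noindent\emph{Proof of Lemma \ref{L3}.} Interior estimates give $|u(h,t)-u^*(t)|\leq Ch^{7/8}(1+|t|+h)^{1/4}$. So $u$ is continuous up to the boundary and grows subquadratically. For $d\geq2$ it is a polynomial, hence affine. For $d=1$ its components are conjugate harmonic functions. The one with zero trace is linear, by odd reflection, and then the other is affine. If $u^*=0$ then $u=hq$ for a constant vector $q$, and $e^\circ(u)=0$ forces $q=0$. $\Box$

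\begin{lemma}\label{L4}
Let $u$ be admissible with trace $(0,\zeta)$. If the distribution
$$
M=\left(\dv u+\frac{u_0}{h}\right)I-n\,e(u)
$$
is positive semidefinite, then $M=0$. Consequently $\zeta(t)=\kappa t+Zt+\zeta(0)$ with $\kappa\in\R$ and $Z$ skew.
\end{lemma}

\noindent\emph{Proof of Lemma \ref{L4}.} By positivity $M$ is a matrix of measures. Let
$$
A=\frac{u_0}{h},\qquad \sigma=A-\frac{\dv_t u'}{d},\qquad M'=\sum_{j=1}^dM_{jj}.
$$
Since $n=d+2$, a computation gives
$$
2M_{00}+M'=-nh\,\partial_hA,\qquad M_{00}+\frac{d+1}{d}M'=n\sigma,\qquad
M_{0j}=-\frac n2\left(\partial_hu_j+h\,\partial_jA\right).
$$
So $\sigma$ is a nonnegative measure, and
\begin{equation}\label{sig}
\tr M\leq n\sigma,\qquad \frac\sigma2\leq-h\,\partial_hA\leq2\sigma,\qquad |\partial_hu'+h\na_tA|\leq\sigma.
\end{equation}
It suffices to prove $\sigma=0$. Then $M=0$, so $e^\circ(u)=0$, and Lemma \ref{L3} gives the form of $\zeta$.

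For $R\geq1$ let $\chi(t)=\exp(-\sqrt{1+|t/R|^2})$. Then $|\na\chi|\leq\chi/R$ and $|\Delta\chi|\leq C\chi/R^2$. Write $\langle\cdot\rangle$ for integration in $t$, which turns a measure on $\HH$ into a measure in $h$. For $h$ in a compact interval $u$ grows polynomially in $t$. So does $\sigma$, as is seen by testing it with bump functions. Hence we may integrate by parts against $\chi$ and its derivatives. Let
$$
p=\langle\chi\sigma\rangle=\langle\chi A\rangle+\frac1d\langle\na\chi\cdot u'\rangle\geq0.
$$

\step{Step 1} The measure $p$ is a function, and
\begin{equation}\label{ode}
p(h)\leq e^{h/R}h^{-\frac12}\int_0^hs^{\frac32}\,|\langle A\Delta\chi\rangle|(ds)\quad\text{for a.e. }h.
\end{equation}
In particular
\begin{equation}\label{pb}
p(h)\leq CR^{d-\frac74}h^{\frac{15}{8}}\quad\text{for a.e. }h\leq R.
\end{equation}

\step{Proof of Step 1} We have
$$
p'=\langle\chi\,\partial_hA\rangle+\frac1d\langle\na\chi\cdot(\partial_hu'+h\na_tA)\rangle+\frac hd\langle A\Delta\chi\rangle.
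$$
By (\ref{sig}) this is a measure, so $p$ has locally bounded variation, and
$$
p'\leq-\frac{p}{2h}+\frac pR+h|\langle A\Delta\chi\rangle|.
$$
Thus $(h^{1/2}e^{-h/R}p)'\leq h^{3/2}|\langle A\Delta\chi\rangle|$. As $u_0$ has zero trace, (\ref{adm}) gives
\begin{equation}\label{Ab}
\int_r^{2r}\langle\chi|A|\rangle\leq Cr^{\frac78}R^{d+\frac14}\quad\text{for }r\leq R.
\end{equation}
For fixed $R$ the mean of $p$ over $(r,2r)$ is therefore $O(r^{-1/8})$ as $r\to0$. So $\liminf_{h\to0}h^{1/2}p(h)=0$, and integration gives (\ref{ode}). Inserting (\ref{Ab}) gives (\ref{pb}).

\step{Step 2} We have $\sigma=0$.

\step{Proof of Step 2} If $d=1$, let $R\to\infty$ in (\ref{pb}).

Suppose $d\geq2$ and take $R=1$. As $r\to0$, the averages over $h\in(r,2r)$ of $u'$ and of $M$ converge in $\mathcal{D}'(\R^d)$ to $\zeta$ and to $0$, by (\ref{adm}), (\ref{sig}) and (\ref{pb}). The lower $d\times d$ block of $M$ then shows that the symmetric gradient of $\zeta$ is a multiple of the identity. As $\zeta$ grows subquadratically, $\zeta=\kappa t+Zt+\zeta(0)$ with $Z$ skew. The field $(\kappa h,\zeta(t))$ has $M=0$, so by subtracting it we may assume $\zeta=0$.

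Now the averages over $(r,2r)$ of
$$
\langle A\Delta\chi\rangle=\langle\sigma\Delta\chi\rangle-\frac1d\langle\na\Delta\chi\cdot u'\rangle
$$
tend to zero. By (\ref{sig}) the derivative of $\langle A\Delta\chi\rangle$ is at most $Cp/h$ in absolute value. Hence $|\langle A\Delta\chi\rangle|\leq C\mathcal{I}$, where $\mathcal{I}(h)=\int_0^hp(s)s^{-1}ds$ is finite by (\ref{pb}). Then (\ref{ode}) gives $\mathcal{I}'\leq Che^h\mathcal{I}$. Since $\mathcal{I}(0)=0$, Gronwall's inequality shows $p=0$. $\Box$

\subsection{Frames and the excess}
Let $(f,F)$ be an $m$-pair. A \emph{frame} is a pair $\Phi=(S,T)$, where $S$ is a linear similarity and $T\in O(n)$. We write $\Id=(I,I)$. Given $a\in F$ and a frame, put $\hat x=S(x-a)$ and $\hat f(x)=T(f(x)-f(a))$. With $z(\cdot)$ and $t(\cdot)$ the coordinate projections, define
\begin{align*}
X(a,r,\Phi)&=\frac1r\sup_{b\in F\cap U(a,r)}\left(|z(\hat b)|+|z(\hat f(b))|+|t(\hat b)-t(\hat f(b))|\right)\\
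&\quad+\frac{1}{r^{n+1}}\int_{U(a,r)}|P(\hat x)-P(\hat f(x))|\det\na f\,dx.
\end{align*}
The \emph{excess} of the pair is
$$
\de(f,F)=\sup_{a\in F,\ r>0}\ \inf_\Phi X(a,r,\Phi).
$$
It is unchanged when $f$ is composed on either side with similarities.

Let $\mathcal{G}$ be the group of pairs of matrices in $O(2)\times O(d)$ with the same $O(d)$ block. Left multiplication of $\Phi$ by an element of $\mathcal{G}$ does not change $X$. We call $(a,r)$ \emph{spanning} if there are $b_1,\dots,b_d\in F$ and orthonormal vectors $e_1,\dots,e_d$ such that $|f(b_j)-f(a)-re_j/2|\leq r/(10n)$.

\begin{lemma}\label{L5}
There exist $\de_0,C>0$, depending on $n$, with the following property. Let $(a',r')$ be spanning, $B_{r'}(f(a'))\subset B_r(f(a))$ and $r'\geq r/2$. Suppose that $X(a,r,(S,T))$ and $X(a',r',(S',T'))$ are at most $\de\leq\de_0$. Then either one of the two frames can be multiplied by an element of $\mathcal{G}$ so that
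$$
\|S'S^{-1}-I\|+\|T'T^{-1}-I\|\leq C\de.
$$
\end{lemma}

\noindent\emph{Proof of Lemma \ref{L5}.} Take the points $b_j$ for $(a',r')$. By the first term of $X$ there are $p_j\in\A$ such that both $S(b_j-a')$ and $T(f(b_j)-f(a'))$ equal $p_j+O(\de r)$. Likewise there are $p_j'\in\A$ for $S',T'$. The vectors $2p_j/r'$ form a uniformly independent basis of $\A$, and $|p_j'|=|p_j|+O(\de r)$.

So the similarity $S'S^{-1}$ has ratio $1+O(\de)$, and both $S'S^{-1}$ and $T'T^{-1}$ send $p_j$ to $p_j'+O(\de r)$. Up to errors $O(\de)$ these two matrices are therefore orthogonal, preserve $\A$ and agree on $\A$. This means that the pair is within $O(\de)$ of $\mathcal{G}$. $\Box$

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\subsection{Proof of Theorem \ref{T2} completed}
Suppose first that $F$ is $\ep$-flat at every $(a,r)$, with $\ep<1/4$, and that $\beta(F)=0$. Then $F$ lies in a $d$-plane $L$, and in fact $F=L$. Otherwise take $x\in L\setminus F$ and a nearest point $a\in F$. Flatness at $(a,2|x-a|)$ gives $\dist(x,F)\leq4\ep|x-a|$, a contradiction. So the equality statement follows from (\ref{main}) and Proposition \ref{P1}.

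Suppose that (\ref{main}) fails for all $\ep,c$. Then there are $m$-pairs $(f_k,F_k)$, with $F_k$ being $1/k$-flat at every $(a,r)$, such that
\begin{equation}\label{contra}
K_I(f_k)<m+\frac{\beta_k}{k},\qquad \beta_k:=\beta(F_k)+\beta(f_k(F_k))\leq2.
\end{equation}
For large $k$ we have $\beta_k>0$. Indeed, otherwise $F_k$ is a plane and $K_I(f_k)<m$, which Proposition \ref{P1} excludes. Let $\de_k=\de(f_k,F_k)$. We pass to subsequences without relabeling, and $k$ is always large.

\step{Step 1} Given any $a_k\in F_k$ and $r_k>0$, we can compose $f_k$ with orientation preserving similarities so that $a_k=f_k(a_k)=0$, $r_k=1$ and, along a subsequence,
\begin{equation}\label{conv}
f_k\to w\ \text{ locally uniformly},\qquad F_k\to\A\ \text{ locally in Hausdorff distance}.
\end{equation}
Consequently every $(a,r)$ is spanning, $0<\de_k\to0$, and
\begin{equation}\label{Kk}
K_I(f_k)\leq m+o(\de_k).
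\end{equation}

\step{Proof of Step 1} Scale the domain so that $B_1(0)$ is the largest ball about $0$ contained in $U(0,1)$. Then $\max_{|x|=1}|f_k|=1$. By Lemma \ref{L1} and (Q2), a subsequence converges to an $m$-pair with $K_I\leq m$ whose set is a $d$-plane. After rotations, Proposition \ref{P1} gives (\ref{conv}).

By Lemma \ref{L1}(b), $U(0,1)\subset B_2(0)$. So $(0,1)$ is spanning and $X(0,1,\Id)\to0$. Since $(a_k,r_k)$ was arbitrary, these conclusions hold uniformly. Thus $\de_k\to0$, every $(a,r)$ is spanning, and $U(a,r)\subset B_{2\rho}(a)$ whenever $B_\rho(a)$ is the largest ball about $a$ in $U(a,r)$.

Every $\rho>0$ arises in this way. Testing at $b_1$ shows that in a frame with $X(a,r,\Phi)\leq\de$, where $\de$ is small, the ratio of $S$ is at least $r/(8\rho)$. So $F_k\cap B_\rho(a)$ lies within $8\de\rho$ of a $d$-plane through $a$. Also $\beta(f_k(F_k))\leq\de_k$ by definition. Hence $0<\beta_k\leq9\de_k$, and (\ref{Kk}) follows from (\ref{contra}).

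\step{Step 2} We can normalize so that (\ref{conv}) holds, $0\in F_k$, $f_k(0)=0$,
\begin{equation}\label{low}
\inf_\Phi X(0,1,\Phi)\geq\frac{\de_k}{2},
\end{equation}
and, for all $b\in F_k$ and $r>0$,
\begin{equation}\label{up}
X(b,r,\Id)\leq C\de_k\,r^{-\frac18}\left(1+|f_k(b)|+r\right)^{\frac14}.
\end{equation}

\step{Proof of Step 2} Apply Step 1 at $(a_k,r_k)$ chosen so that (\ref{low}) holds. Take a frame $(S_k,T_k)$ with $X(0,1,(S_k,T_k))\leq2\de_k$. Since $X(0,1,\Id)\to0$, by Lemma \ref{L5} we may assume $(S_k,T_k)\to\Id$. Replacing $f_k$ by $T_k\circ f_k\circ S_k^{-1}$, we keep (\ref{conv}) and (\ref{low}) and obtain $X(0,1,\Id)\leq2\de_k$.

Let $R=1+|f_k(b)|+r$. Pass from $(0,1)$ to $(0,2R)$, then to $(b,R)$, then to $(b,r)$, changing the radius by a factor at most $2$ each time. This takes $N\leq\log_2(R^2/r)+4$ steps. Applying Lemma \ref{L5} at each step, we find a frame with $X(b,r,(S,T))\leq2\de_k$ and
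$$
\|S^{-1}-I\|+\|T^{-1}-I\|\leq2\left((1+C\de_k)^N-1\right)\leq C\de_k\left(R^2/r\right)^{\frac18}.
$$
In this frame $|\hat f|\leq r$ on $U(b,r)$. The bound on $X$ shows that $|\hat x|\leq Cr$ on $F_k\cap U(b,r)$, and that $\int_{U(b,r)}|\hat x|\det\na f_k\leq Cr^{n+1}$. As $P$ is Lipschitz, (\ref{up}) follows.

\medskip
We now define the linearized quantities. On $F_k$ let
$$
\Gamma_k(b)=\de_k^{-1}\left(z(b),\ z(f_k(b)),\ t(b)-t(f_k(b))\right).
$$
Then $\Gamma_k(0)=0$, and by (\ref{up}),
$$
|\Gamma_k(b)-\Gamma_k(b')|\leq C|f_k(b)-f_k(b')|^{\frac78}\left(1+|f_k(b)|+|f_k(b')|\right)^{\frac14}.
$$
By (\ref{conv}) and the Arzel\`a--Ascoli argument there is a function $\Gamma=(\psi,\tilde\psi,\zeta)$ on $\R^d$, with the corresponding H\"older bound and $\Gamma(0)=0$, such that
\begin{equation}\label{Gam}
\Gamma_k(b_k)\to\Gamma(t)\quad\text{whenever }b_k\in F_k,\ b_k\to(0,t).
\end{equation}

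Let $\mathcal{K}$ be the preimage under $P$ of a compact subset of $\HH$. For $x$ in a neighbourhood of $\mathcal{K}$, the degree of $f_k$ over $w(x)$ on a fixed small ball about $x$ is $1$. So this ball contains exactly one point $G_k(x)$ such that
$$
f_k(G_k(x))=w(x),
$$
and $f_k$ has index $1$ there. Then $G_k$ tends uniformly to the identity. Locally $G_k=f_k^{-1}\circ w$, so the $G_k$ are quasiregular with bounded dilatations. They are injective, because distinct points with the same image under $w$ are a definite distance apart. Counting preimages gives $f_k^{-1}(\mathcal{K})=G_k(\mathcal{K})$. Hence for continuous $g$,
\begin{equation}\label{cov}
\int_{f_k^{-1}(\mathcal{K})}g(x,f_k(x))\det\na f_k\,dx=m\int_{\mathcal{K}}g(G_k(x),w(x))\,dx.
\end{equation}
We use coordinates $(y,\theta)\in\HH\times S^1$, in which $dx=h\,dy\,d\theta$. With the dot denoting the scalar product of $\R^2=\mathbb{C}$, define
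$$
v_k(y,\theta)=\frac{P(G_k(y,\theta))-y}{\de_k},\qquad
v^*(t,\theta)=\left(\psi(t)\cdot e^{i\theta}-\tilde\psi(t)\cdot e^{im\theta},\ \zeta(t)\right).
$$
The operators $e$, $e^\circ$ and $\dv$ act on $v_k$ in the variable $y$.

\step{Step 3} For all $t$ and $r$,
\begin{equation}\label{vb}
\limsup_{k\to\infty}\int_{Q(t,r)}\int_0^{2\pi}|v_k(y,\theta)-v^*(t,\theta)|\,d\theta\,dy\leq Cr^{d+1+\frac78}(1+|t|+r)^{\frac14}.
\end{equation}
So if $s_k(\theta)$ are measurable, $|s_k|\leq1$ and $s_k\overset{*}{\rightharpoonup}s$, then a subsequence of $\int s_kv_k\,d\theta$ converges weakly to an admissible measure with trace $\int s\,v^*d\theta$.

\step{Proof of Step 3} Take $b_k\in F_k$ with $b_k\to(0,t)$, and let $\mathcal{K}=P^{-1}(\overline{Q(t,r)})$. Then $\mathcal{K}\subset B_{3r}(f_k(b_k))$. The function $|z|$ is smooth near $\mathcal{K}$, so by (\ref{Gam}),
$$
P(G_k-b_k)-P(w-f_k(b_k))=\de_k\left(v_k-v^*(t,\cdot)\right)+o(\de_k)\quad\text{uniformly on }\mathcal{K}.
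$$
Now (\ref{vb}) follows from (\ref{cov}) and (\ref{up}) at $(b_k,3r)$. The last assertion follows from the lower semicontinuity of total variation on open sets.

\step{Step 4} There is an integer $N=N(n,m)$ such that for $W=\omega^N$, where $\omega\in C_c^\infty(\HH)$ is nonnegative,
\begin{equation}\label{ineq}
\limsup_{k\to\infty}\iint\left(nW\lambda_{\max}(e(v_k))+\na W\cdot v_k\right)h\,dy\,d\theta\leq0.
\end{equation}
Here $\lambda_{\max}$ denotes the largest eigenvalue.

\step{Proof of Step 4} Let $\mathcal{K}$ correspond to a compact neighbourhood of the support of $\omega$. Put $\pi=P\circ G_k$ and $\Lambda=\|\na_y\pi\|$. A unit vector $q$ tangent to a page satisfies $|\na f_k(G_k)\na G_k\,q|=|\na w\,q|=1$. Also $\det\na f_k(G_k)\det\na G_k=m$. So by (\ref{Kk}),
$$
\Lambda^n\leq l(\na f_k(G_k))^{-n}\leq\frac{K_I(f_k)}{m}\det\na G_k\leq(1+o(\de_k))\det\na G_k.
$$
As $G_k$ is injective, it follows that $\int_{\mathcal{K}}\Lambda^n\leq C$ and
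\begin{equation}\label{vol}
\int_{\mathcal{K}}W(\pi)\Lambda^n dx\leq\int_{\mathcal{K}}W(y)\,dx+o(\de_k).
\end{equation}

By (\ref{vb}), $\pi-y$ is $O(\de_k)$ in $L^1$ on a neighbourhood of $\mathcal{K}$, and by (Q2) it is uniformly H\"older continuous there. So $|\pi-y|\leq\de_k^{2\gamma}$ on $\mathcal{K}$ for some $\gamma=\gamma(n,m)\in(0,1)$. Fix $N\geq2/\gamma$. We claim that
\begin{equation}\label{pt}
W(\pi)\Lambda^n\geq W(y)+nW(y)(\Lambda-1)+\na W(y)\cdot(\pi-y)-C|\pi-y|^2-C\de_k^2(1+\Lambda).
\end{equation}
Where $\omega(y)\leq\de_k^\gamma$, the first three terms on the right are $O(\de_k^2(1+\Lambda))$, so (\ref{pt}) holds. Elsewhere the ratio $\vartheta=W(\pi)/W(y)$ satisfies $|\vartheta-1|\leq C|\pi-y|/\omega(y)\leq C\de_k^\gamma$. By Young's inequality
$$
\vartheta\Lambda^n\geq n\Lambda-(n-1)\vartheta^{-\frac{1}{n-1}}\geq1+n(\Lambda-1)+(\vartheta-1)-C(\vartheta-1)^2.
$$
Multiplying by $W(y)$ and expanding $W(\pi)-W(y)$ gives (\ref{pt}).

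The last two terms of (\ref{pt}) have integral $o(\de_k)$. Moreover
$$
\Lambda=\|I+\de_k\na_yv_k\|\geq1+\de_k\lambda_{\max}(e(v_k)).
$$
Integrating (\ref{pt}), using (\ref{vol}) and dividing by $\de_k$, we obtain (\ref{ineq}).

\step{Step 5} We have $e^\circ(v_k)\to0$ in $L^1_{loc}(\HH\times S^1)$. There are matrices $\Psi,\tilde\Psi$, a number $\kappa$ and a skew matrix $Z$ such that
\begin{equation}\label{aff}
\psi(t)=\Psi t,\qquad\tilde\psi(t)=\tilde\Psi t,\qquad\zeta(t)=\kappa t+Zt.
\end{equation}

\step{Proof of Step 5} By Step 3, $\frac1{2\pi}\int v_k\,d\theta$ converges to an admissible $u$ with trace $(0,\zeta)$. Let $M$ be as in Lemma \ref{L4}. For a fixed unit vector $q$ we have $\lambda_{\max}(e(v_k))\geq q\cdot e(v_k)q$. So (\ref{ineq}) shows that the distribution $h\,q\cdot Mq$ is nonnegative on every $W=\omega^N$. These functions include all translates of a family of mollifiers, hence $M\geq0$. By Lemma \ref{L4}, $M=0$ and $\zeta$ has the stated form.

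Next substitute $\lambda_{\max}(e(v_k))=\lambda_{\max}(e^\circ(v_k))+\dv v_k/(d+1)$ in (\ref{ineq}). The terms linear in $v_k$ pass to the limit, and we obtain
$$
\limsup_{k\to\infty}\ n\iint W\lambda_{\max}(e^\circ(v_k))\,h\,dy\,d\theta\leq\frac{2\pi}{d+1}\int hW\,d(\tr M)=0.
$$
A trace free symmetric matrix has norm at most a constant times its largest eigenvalue. Thus $e^\circ(v_k)\to0$.

Finally apply Step 3 with $s_k$ equal to $\cos\theta$, $\sin\theta$, $\cos m\theta$ or $\sin m\theta$. Each limit satisfies $e^\circ=0$. Because $m\geq2$, its trace is $(g,0)$, where $g$ is a nonzero multiple of the corresponding component of $\psi$ or $\tilde\psi$. By Lemma \ref{L3} these components are affine, and they vanish at $0$.

\step{Step 6} Define the linear mappings
$$
Y(z,t)=(\kappa z+\Psi t,\ -\Psi^Tz+\kappa t+Zt),\qquad \tilde Y(z,t)=(\tilde\Psi t,\ -\tilde\Psi^Tz),
$$
and let $v_\infty(x)=\na P(x)\,Yx-\na P(w(x))\,\tilde Yw(x)$. Then $v_k\to v_\infty$ in $L^1_{loc}(\HH\times S^1)$.

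\step{Proof of Step 6} With $q_\theta=\Psi^Te^{i\theta}-\tilde\Psi^Te^{im\theta}$ we have
$$
v_\infty=(\kappa h+q_\theta\cdot t,\ -hq_\theta+\kappa t+Zt).
$$
So $e^\circ(v_\infty)=0$, and $v_\infty=v^*$ at $h=0$. Let $\tilde v_k=v_k-v_\infty$. Given a test field $\varphi$ on $\HH$, let $s_k(\theta)$ be the sign of $\int\varphi\cdot\tilde v_k\,dy$. By Steps 3 and 5, every limit of $\int s_k\tilde v_k\,d\theta$ is admissible with zero trace and satisfies $e^\circ=0$. By Lemma \ref{L3} it vanishes. Hence
\begin{equation}\label{wk}
\int_0^{2\pi}\left|\int\varphi\cdot\tilde v_k\,dy\right|d\theta\to0.
\end{equation}

The operator $(e^\circ)^*e^\circ$ is elliptic with constant coefficients. Its fundamental solution is smooth away from $0$ and has locally integrable gradient. Cutting it off gives an identity $u=E_1*e^\circ(u)+E_2*u$, with $E_1\in L^1$ and $E_2\in C^\infty$ supported in an arbitrarily small ball. Apply this to $\tilde v_k$ on each page. The first term tends to zero in $L^1_{loc}(\HH\times S^1)$ by Step 5. The second does so by (\ref{wk}), (\ref{vb}) and dominated convergence.

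\step{Final step of Proof of Theorem \ref{T2}} Consider the frames
$$
\Phi_k=(S_k,T_k)=\left(e^{-\de_kY},\ e^{-\de_k\tilde Y}\right).
$$
We show $X(0,1,\Phi_k)=o(\de_k)$, which contradicts (\ref{low}). Recall that the sets $U(0,1)$ are uniformly bounded, by Lemma \ref{L1}(b).

For $b\in F_k\cap U(0,1)$, by (\ref{aff}),
$$
\left(z(S_kb),\ z(T_kf_k(b)),\ t(S_kb)-t(T_kf_k(b))\right)=\de_k\left(\Gamma_k(b)-\Gamma(t(b))\right)+O(\de_k^2).
$$
By (\ref{Gam}) the supremum in $X$ is therefore $o(\de_k)$.

For the integral fix $\rho\in(0,1)$ and let $\mathcal{K}=\overline{B_1(0)}\cap\{|z|\geq\rho\}$. By (\ref{cov}) and Step 6, the set $f_k^{-1}(\mathcal{K})$ contributes
$$
m\int_{\mathcal{K}}|P(S_kG_k)-P(T_kw)|\,dx=m\de_k\int_{\mathcal{K}}|v_k-v_\infty|\,dx+o(\de_k)=o(\de_k).
$$
By (\ref{conv}) the rest of $U(0,1)$ is covered by $C\rho^{-d}$ sets $U(b,3\rho)$, with $b\in F_k$ and $|f_k(b)|\leq2$. Since $|\Gamma_k(b)|\leq C$, on $U(0,1)$ we have
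$$
|P(S_kx)-P(T_kf_k(x))|\leq|P(x-b)-P(f_k(x)-f_k(b))|+C\de_k.
$$
By (\ref{up}) each of these sets contributes at most $C\de_k\rho^n$. Hence
$$
\limsup_{k\to\infty}\de_k^{-1}X(0,1,\Phi_k)\leq C\rho^{n-d}=C\rho^2.
$$
As $\rho$ is arbitrary, the proof is complete. $\Box$

\subsection{Proof of Theorem \ref{T1} completed}
We use three further known results.
\begin{itemize}
\item[(R1)] If $\ep$ is small in terms of $n$, a closed set that is $\ep$-flat near $a_0$ is a topological $d$-manifold near $a_0$, \cite{reif}.
\item[(R2)] Every nondegenerate continuum in $B_f$ contains a point at which $i(\cdot,f)\leq n^{n-1}K_I(f)$, see \cite{mrv} or Section III.5 of \cite{rick}.
\item[(R3)] For each $a\in\Omega$ there are $\rho_k\to0$ and $r_k>0$ such that $(f(a+\rho_kx)-f(a))/r_k$ converges locally uniformly on $\R^n$ to a nonconstant mapping, \cite{gmrv}.
\end{itemize}

Let $F$ be $\ep$-flat near $a_0$, with radius $r_0$. Let $m$ be the least index on $F\cap B_{r_0}(a_0)$, attained at $a$. It suffices to show $K_I(f)\geq m$, and we may assume $m\geq2$. By (R1) and (R2), $m\leq n^{n-1}K$. So we can choose $\ep(n,K)$ below the constant of Theorem \ref{T2} for every possible $m$.

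The index is upper semicontinuous, so it equals $m$ on $F$ near $a$. In a small neighbourhood of $a$, $f$ takes every value at most $m$ times counted with index. Let $f_\infty$ be a limit as in (R3). Along a subsequence $(F-a)/\rho_k$ converges to a closed set $F_\infty\ni0$, which is $\ep$-flat at every point and scale. By Lemma \ref{L1}(b), $(f_\infty,F_\infty)$ is an $m$-pair. By (Q2) and Theorem \ref{T2}, $K_I(f)\geq K_I(f_\infty)\geq m$. $\Box$

\medskip\noindent\emph{Proof of Corollary \ref{C1}.} Normalized quasiconformal homeomorphisms of $\R^n$ whose dilatations tend to $1$ subconverge to similarities, by Liouville's theorem \cite{geh,resh1}. Apply this to the rescalings of $g_1^{-1}$. It follows that $g_1^{-1}(\A)$ is $\ep$-flat at every $(a,r)$ once $K_0$ is close enough to $1$. Now apply Theorem \ref{T2} to the $m$-pair $(g_2\circ w_m\circ g_1,\ g_1^{-1}(\A))$. $\Box$

\section{On the sharpness and scope of Theorems \ref{T1} and \ref{T2}}\label{sharp}

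\noindent\emph{Example 1.} Let $\phi\in C_c^\infty(\R^d)$ be nonzero, and let $f_s(z,t)=w_m(z-s\phi(t),t)$. Its branch set $F_s$ is the graph of $s\phi$. For small $s>0$ this set is $Cs$-flat and $\beta(F_s)\geq cs$, while $K_I(f_s)\leq m+Cs$. So the linear rate in (\ref{main}) cannot be improved.

\step{Example 2} David and Toro \cite{dt} constructed quasiconformal homeomorphisms $g$ of $\R^n$, with dilatation arbitrarily close to $1$, such that $|g(x)-g(x')|$ is comparable to $|x-x'|^{\gamma}$, for some $\gamma<1$, for nearby points of a hyperplane. Take this hyperplane to contain $\A$. Then the branch set of $w_2\circ g^{-1}$ has dimension $(n-2)/\gamma$ and contains no rectifiable curve. So Corollary \ref{C1} covers mappings to which the theorem of \cite{mar} does not apply.

\step{Example 3} The field $u=(h^{1/(n-1)},0)$ satisfies (\ref{lin}), vanishes on $\partial\HH$ and grows sublinearly, but has $M\neq0$. So Lemma \ref{L4} needs a rate of convergence to the boundary values. We obtain that rate from flatness on all small scales. This is the obstacle to extending our argument to branch sets that are only known to be flat on one scale.

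\begin{thebibliography}{99}
\bibitem{dt} G. David, T. Toro. Reifenberg flat metric spaces, snowballs, and embeddings. Math. Ann. 315 (1999), 641--710.
\bibitem{fjm} G. Friesecke, R. D. James, S. M\"uller. A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity. Comm. Pure Appl. Math. 55 (2002), 1461--1506.
\bibitem{geh} F. W. Gehring. Rings and quasiconformal mappings in space. Trans. Amer. Math. Soc. 103 (1962), 353--393.
\bibitem{gold} V. M. Gol'dshtein. The behavior of mappings with bounded distortion when the distortion coefficient is close to one. Sibirsk. Mat. Zh. 12 (1971).
\bibitem{gp} A. Guerra, E. Prywes. On the optimal conformal capacity of linked curves. arXiv:2305.17015.
\bibitem{gmrv} V. Gutlyanskii, O. Martio, V. Ryazanov, M. Vuorinen. Infinitesimal geometry of quasiregular mappings. Ann. Acad. Sci. Fenn. Math. 25 (2000), 101--130.
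\bibitem{hei} J. Heinonen. The branch set of a quasiregular mapping. Proceedings of the ICM (Beijing, 2002), Vol. II. arXiv:math/0304333.
\bibitem{klt} A. Kauranen, R. Luisto, V. Tengvall. On BLD-mappings with small distortion. arXiv:1909.08860.
\bibitem{lor} A. Lorent. On functions whose symmetric part of gradient agree and a generalization of Reshetnyak's compactness theorem. Calc. Var. Partial Differential Equations 48 (2013), 625--665.
\bibitem{mar} O. Martio. A capacity inequality for quasiregular mappings. Ann. Acad. Sci. Fenn. Ser. A I 474 (1970).
\bibitem{mrv} O. Martio, S. Rickman, J. V\"ais\"al\"a. Topological and metric properties of quasiregular mappings. Ann. Acad. Sci. Fenn. Ser. A I 488 (1971).
\bibitem{raj} K. Rajala. The local homeomorphism property of spatial quasiregular mappings with distortion close to one. Geom. Funct. Anal. 15 (2005), 1100--1127.
\bibitem{reif} E. R. Reifenberg. Solution of the Plateau problem for $m$-dimensional surfaces of varying topological type. Acta Math. 104 (1960), 1--92.
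\bibitem{resh1} Yu. G. Reshetnyak. Space mappings with bounded distortion. Amer. Math. Soc., 1989.
\bibitem{resh2} Yu. G. Reshetnyak. Stability theorems in geometry and analysis. Kluwer, 1994.
\bibitem{rick} S. Rickman. Quasiregular mappings. Springer, 1993.
\bibitem{sim1} L. Simon. Cylindrical tangent cones and the singular set of minimal submanifolds. J. Differential Geom. 38 (1993), 585--652.
\bibitem{sim2} L. Simon. Schauder estimates by scaling. Calc. Var. Partial Differential Equations 5 (1997), 391--407.
\bibitem{teng} V. Tengvall. Remarks on Martio's conjecture. arXiv:2006.15101.
\end{thebibliography}

\end{document}
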